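# A Short Proof of the Fixpoint Algorithm for Rabin Games under Strong Transition Fairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit Rabin games in which the environment must treat a given set of live edges fairly. Banerjee, Majumdar, Mallik, Schmuck and Soudjani proved that a nested fixpoint formula defines the winning region of such a game. They also showed that the formula yields a memoryless winning strategy and can be evaluated in $O(n^{k+2}k!)$ symbolic steps, for $n$ vertices and $k$ Rabin pairs.

We give a short, self-contained proof of all three statements. Its main observation is that the formula prunes the tree of a winning strategy without ever removing a live edge. A single fair branch of the pruned tree then identifies the Rabin pair on which to recurse. The proof constructs no strategy for the environment and uses no theorem about games.

## 1 Introduction

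Many reactive synthesis problems have a solution only if the environment is assumed to be fair. Under *strong transition fairness*, some of the environment's edges are declared *live*, and a play that keeps returning to a vertex must keep taking each of its live edges. Banerjee et al. [1] showed that this assumption is almost free for symbolic Rabin solvers. They take the fixpoint formula of Piterman and Pnueli [9], add an outer greatest fixpoint, and replace certain controllable predecessors by an *almost sure predecessor*, an operator modeled on one for concurrent games [2].

The modification is small, but its proof in [1] has several layers. It first solves fair reachability games, which involves a complemented fixpoint, a ranking for each player, and a strategy for the environment. It then solves fair Büchi games, using lemmas that add and remove fixpoint variables. Finally, two inductions lift these results to Rabin games, with the help of a lexicographic ranking and an equivalence of temporal formulas.

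Later work offers other arguments for related problems. For fair *parity* games, Sağlam and Schmuck [11] analyze the strategies of the environment, which need memory. Hausmann et al. [5] recover the fair parity formula from a gadget reduction. For Rabin games *without* fairness, there are proofs through Zielonka trees and parity games [4], through explicit strategies for both players [6], and through Rabin's original recursion [3, 10]. We know of no second proof for the fair Rabin formula.

In this paper we prove the theorem of [1] by three independent arguments.

**(I)** For *soundness*, we write the intermediate sets of the computation in one list. The rank of a vertex is the first position at which it appears. The least rank that recurs in a fair play names a Rabin pair that the play satisfies. No induction over games is needed.

**(II)** For *completeness*, we prune the tree of an arbitrary winning strategy and follow one branch that exhausts a subtree. This adapts an argument of Rabin [10]. The point we add is that the almost sure predecessor keeps every live edge in the pruned tree, so the same branch is also fair. The reachability and Büchi theorems, the complemented fixpoint and the environment's strategy all become unnecessary.

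**(III)** For the *running time*, we use the caching idea of Long et al. [8] and check directly that each cached greatest fixpoint is iterated at most $2n+1$ times in total.

## 2 Preliminaries

**Notation:** We write $[a;b]=\{a,\dots,b\}$, and $\overline A$ for the complement of a vertex set $A$. Conditions on plays are written in LTL, with $\Box$ (always), $\Diamond$ (eventually) and $\mathcal U$ (until). A *decreasing* sequence of sets may contain repetitions.

### 2.1 Fair Adversarial Games

**Game Graphs:** A game graph has a set $V=V_0\uplus V_1$ of $n$ vertices, edges $E\subseteq V\times V$, and live edges $E^\ell\subseteq E\cap(V_1\times V)$. We write $E(v)$ and $E^\ell(v)$ for the successors of $v$ along edges and along live edges. Every vertex has a successor, as is necessary for strategies to exist.

**Plays and Strategies:** A *play* is an infinite path, and a *history* is a nonempty finite path. A *strategy* $\rho$ of Player 0 assigns a successor to every history that ends in $V_0$. A path is *compliant* with $\rho$ if it follows $\rho$ whenever it leaves a vertex of $V_0$. The strategy is *memoryless* if its choice depends only on the last vertex. It *wins* a condition $\psi$ from $v$ if all compliant plays from $v$ satisfy $\psi$.

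**Winning Conditions:** A play is *fair* if it takes infinitely often every live edge whose source it visits infinitely often. We denote this condition by $\alpha$. Given Rabin pairs $\langle G_i,R_i\rangle$ of vertex sets, indexed by $P=[1;k]$, put
$$\varphi_I=\bigvee_{i\in I}\big(\Diamond\Box\overline R_i\wedge\Box\Diamond G_i\big)\qquad\text{for } I\subseteq P.$$
In particular, $\varphi_\emptyset$ is false. The *winning region* $\mathcal W$ of the fair adversarial Rabin game is the set of vertices from which some strategy wins $\alpha\to\varphi_P$.

### 2.2 Symbolic Computations

**Set Transformers:** The controllable and almost sure predecessors are the monotone operators
$$\begin{aligned}
\mathrm{Cpre}(X)&=\{v\in V_0\mid E(v)\cap X\ne\emptyset\}\cup\{v\in V_1\mid E(v)\subseteq X\},\\
\mathrm{Apre}(Y,X)&=\mathrm{Cpre}(X)\cup\{v\in V_1\mid E^\ell(v)\cap X\neq\emptyset\text{ and }E(v)\subseteq Y\}.
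\end{aligned}$$
If $X\subseteq Y$, then $\mathrm{Apre}(Y,X)\subseteq\mathrm{Cpre}(Y)$. A *symbolic step* is one predecessor operation, Boolean operation or equality test on vertex sets.

**Fixpoints:** A monotone map $g\colon 2^V\to2^V$ has a least fixpoint $\mu g=g^n(\emptyset)$ and a greatest fixpoint $\nu g$. We use two standard facts.

- **(F1)** If $Y\subseteq g(Y)$, then $Y\subseteq\nu g$.
- **(F2)** If $g(Y)\subseteq Y$ and $\nu g\subseteq Y$, then $Y,g(Y),g^2(Y),\dots$ decreases to $\nu g$.

## 3 Fair Adversarial Rabin Games

### 3.1 The Symbolic Algorithm

The following is the main theorem of [1].

**Theorem 1.** *Let $p_0=0$ and $G_0=R_0=\emptyset$, and let*
$$Z^*=\nu Y_{p_0}.\mu X_{p_0}.\bigcup_{p_1\in P}\nu Y_{p_1}.\mu X_{p_1}.\ \cdots\bigcup_{p_k\in P\setminus\{p_1,\dots,p_{k-1}\}}\nu Y_{p_k}.\mu X_{p_k}.\ \bigcup_{j=0}^k\mathcal C_{p_j},\tag{1}$$
*where*
$$\mathcal C_{p_j}=\Big(\bigcap_{i=0}^j\overline R_{p_i}\Big)\cap\Big[\big(G_{p_j}\cap\mathrm{Cpre}(Y_{p_j})\big)\cup\mathrm{Apre}(Y_{p_j},X_{p_j})\Big].$$
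*Then $Z^*=\mathcal W$. The fixpoint algorithm takes $O(n^{k+2}k!)$ symbolic steps and provides a memoryless strategy that wins from every vertex of $\mathcal W$.*

As in [1], the bound refers to the accelerated iteration, which reuses earlier values of inner fixpoints.

### 3.2 Proof Outline

**Recursive Form:** A *call* is a tuple $c=(I,G,Q,S)$ with $I\subseteq P$ and $G,Q,S\subseteq V$. Its components are the unused pairs, the current goal, the safe set, and the set already won. For $i\in I$ and $C\subseteq V$, define the subcall
$$c[i,C]=(I\setminus\{i\},\ G_i,\ Q\setminus R_i,\ C).$$
By recursion on $|I|$, put
$$\begin{aligned}
C_c(Y,X)&=S\cup\Big(Q\cap\big[(G\cap\mathrm{Cpre}(Y))\cup\mathrm{Apre}(Y,X)\big]\Big),\\
f_c(Y,X)&=C\cup\bigcup_{i\in I}Z(c[i,C]),\qquad\text{where }C=C_c(Y,X),\\
Z(c)&=\nu Y.\mu X.\,f_c(Y,X).
\end{aligned}\tag{2}$$
These expressions are monotone in $S$, $Y$ and $X$. Since $S\subseteq Z(c)$ for every call, the leading term $C$ of $f_c$ is redundant unless $I=\emptyset$. Hence, by downward induction on $j$, the subformula of (1) that begins with $\nu Y_{p_j}$ equals
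$$Z\Big(P\setminus\{p_1,\dots,p_j\},\ G_{p_j},\ \bigcap_{i\le j}\overline R_{p_i},\ \bigcup_{i<j}\mathcal C_{p_i}\Big).$$
In particular, $Z^*=Z(c_0)$ for the *root call* $c_0=(P,\emptyset,V,\emptyset)$.

**Soundness:** Appendix A.2 arranges the sets $C$ that occur in (2) into a list. It defines a memoryless strategy $\rho^*$, which moves to a successor that appears as early as possible in this list. Appendix A.3 proves the following.

**Proposition 2.** *The strategy $\rho^*$ wins $\alpha\to\varphi_P$ from every vertex of $Z^*$.*

**Completeness:** For a call $c=(I,G,Q,S)$, let $W(c)$ be the set of vertices from which some strategy, with arbitrary memory, wins
$$\psi_c=(Q\,\mathcal U\,S)\ \vee\ \Big(\Box Q\wedge\big(\alpha\to(\Box\Diamond G\vee\varphi_I)\big)\Big).$$
For the root call this condition is $\alpha\to\varphi_P$, so $W(c_0)=\mathcal W$. Appendix A.4 proves the following.

**Proposition 3.** *Every call $c$ satisfies $W(c)\subseteq Z(c)$.*

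**Remark 4.** The recursion (2), conditions of the form $\psi_c$, and the rule of moving to a successor of least rank come from [9] and [1]. Our list is a flattened form of their rankings, which are related to the Rabin measures of Klarlund and Kozen [7].

The search for a subtree that avoids bad vertices goes back to Rabin [10]. Di Stasio and Vardi [3] present it, for games without fairness, as the State-Avoidance Lemma. Our branch is built by the round-robin extension familiar from the topological view of fairness [13].

### 3.3 Complexity

Appendix B spells out the accelerated iteration and proves the following. The caching is due to Long et al. [8]; see also Seidl [12].

**Proposition 5.** *The accelerated iteration of (1) computes $Z^*$ and $\rho^*$ in $O(n^{k+2}k!)$ symbolic steps.*

*Proof of Theorem 1.* Proposition 2 gives $Z^*\subseteq\mathcal W$ and the memoryless strategy. Proposition 3, applied to $c_0$, gives $\mathcal W\subseteq Z^*$. Proposition 5 gives the bound. ∎

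## 4 Conclusion

Fairness interacts with the formula at two points of the proof, one for each direction. If a fair play of $\rho^*$ keeps visiting a vertex of $\mathrm{Apre}(Y,X)$, it keeps making progress. If a vertex lies in $\mathrm{Cpre}(Y)$ but not in $\mathrm{Apre}(Y,X)$, none of its live edges enters $X$, so avoiding $X$ does not obstruct fairness. The first fact gives soundness and the second gives completeness.

## A Detailed Proofs

### A.1 A General Lemma

A *tree* is a nonempty set $T$ of histories from one vertex that is closed under nonempty prefixes. A *branch* of $T$ is a play all of whose nonempty finite prefixes lie in $T$. A vertex *occurs below* $h\in T$ if it is the last vertex of a proper extension of $h$ in $T$.

**Lemma 6.** *Let $T$ be a tree. Suppose that every history in $T$ has a one-step extension in $T$, and that all its extensions by a live edge are in $T$. Then there are $h\in T$ and a fair branch $\pi$ that visits infinitely often every vertex occurring below $h$.*

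*Proof.* Let $K(h)$ be the set of last edges of the proper extensions of $h$ in $T$. This set is nonempty, and it can only shrink when $h$ is extended. Choose $h$ with $|K(h)|$ minimal. Then $K(h')=K(h)$ for every extension $h'\in T$ of $h$.

Start from $h$ and run cyclically through the edges of $K(h)$. For each edge in turn, properly extend the current history within $T$ so that it ends with that edge. The limit is a branch $\pi$ that takes every edge of $K(h)$ infinitely often. It therefore visits infinitely often every vertex occurring below $h$.

If $\pi$ visits $v$ infinitely often, then some extension of $h$ in $T$ ends in $v$. By hypothesis, all live edges from $v$ then belong to $K(h)$. Hence $\pi$ is fair. ∎

### A.2 Strategy Extraction

For a call $c=(I,G,Q,S)$, put $Y=Z(c)$ and $X_0=\emptyset$, and let
$$C_r=C_c(Y,X_{r-1}),\qquad X_r=f_c(Y,X_{r-1})\qquad\text{for } r\in[1;n].$$
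Thus $X_0\subseteq X_1\subseteq\dots\subseteq X_n=Y$.

We define a list $L(c)$ of vertex sets, made up of $n$ consecutive *rounds*. Round $r$ consists of the entry $C_r$, followed by the lists $L(c[i,C_r])$ for $i\in I$ in increasing order. By (2) and induction on $|I|$,
$$\text{the union of round $r$ is $X_r$, and the union of $L(c)$ is $Z(c)$.}\tag{3}$$

The *rank* of a vertex is the first position of $L(c_0)$ whose entry contains it, or $\infty$ if there is none. By (3), the vertices of finite rank are those of $Z^*$. The memoryless strategy $\rho^*$ moves from each vertex of $V_0$ to a successor of least rank.

### A.3 Soundness

*Proof of Proposition 2.* Each position $t$ of $L(c_0)$ holds an entry $C_r$ of one occurrence of a call $(I,G,Q,S)$, which we call the *owner* of $t$. Write $G^t=G$ and $Q^t=Q$, and let $\mathrm{end}(t)$ be the last position of the owner's list. Every position from $t$ to $\mathrm{end}(t)$ belongs to this owner or to one of its descendants. Therefore
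$$t\le s\le\mathrm{end}(t)\quad\Longrightarrow\quad\mathrm{end}(s)\le\mathrm{end}(t)\ \text{ and }\ Q^s\subseteq Q^t.\tag{4}$$

**One Move:** Let $v$ have finite rank $t$, and use the notation of A.2 for the owner of $t$. The set $S$ is empty or is an earlier entry, so $v\in C_r\setminus S$. Since $X_{r-1}\subseteq Y$, this gives
$$v\in Q^t\cap\mathrm{Cpre}(Y)\qquad\text{and}\qquad v\in G^t\cup\mathrm{Apre}(Y,X_{r-1}).$$
By (3), ranks in $Y$ are at most $\mathrm{end}(t)$, and ranks in $X_{r-1}$ are less than $t$. For moves compliant with $\rho^*$, we conclude:

- **(a)** We have $v\in Q^t$, and every move from $v$ leads to a rank of at most $\mathrm{end}(t)$.
- **(b)** If $v\notin G^t$, then every move from $v$ lowers the rank, or some live edge from $v$ does.

**A Whole Play:** Consider a fair play from $Z^*$ that is compliant with $\rho^*$. By (a), all its ranks are finite. Among the vertices that it visits infinitely often, let $v$ have the least rank $t$.

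By (b) and fairness, $v\in G^t$, since otherwise a smaller rank would occur infinitely often. The goal of the root call is empty, so the owner of $t$ is a subcall. Hence $G^t=G_i$ and $Q^t\subseteq\overline R_i$ for some $i\in P$.

Choose a visit to $v$ after which no rank below $t$ occurs. By (a) and (4), all later ranks lie in $[t;\mathrm{end}(t)]$, and so all later vertices lie in $Q^t$. The play thus satisfies $\Diamond\Box\overline R_i\wedge\Box\Diamond G_i$. ∎

### A.4 Completeness

*Proof of Proposition 3.* Let $c=(I,G,Q,S)$. We use induction on $|I|$; the argument also covers $I=\emptyset$. Put
$$W=W(c),\qquad X=\mu X'.f_c(W,X'),\qquad C=C_c(W,X).$$
From $X=f_c(W,X)$ and the induction hypothesis, we get
$$S\subseteq C\subseteq X\qquad\text{and}\qquad W(c[i,C])\subseteq X\quad\text{for all }i\in I.\tag{5}$$

By (F1), it suffices to prove $W\subseteq X$. Suppose instead that a strategy $\rho$ wins $\psi_c$ from a vertex $v^0\notin X$. Let $T$ be the tree of histories from $v^0$ that are compliant with $\rho$ and avoid $C$. For $h\in T$, let $\rho_h$ be the continuation of $\rho$ after $h$, given by $\rho_h(w)=\rho(hw)$ whenever $hw$ is a history.

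**No Live Edge Is Pruned:** Let $h\in T$ end in $v$. The conditions $\alpha$, $\Box\Diamond G$ and $\varphi_I$ ignore finite prefixes, and $h$ avoids $S$. So if a play $h\pi'$ satisfies $\psi_c$, then $h$ stays in $Q$ and $\pi'$ satisfies $\psi_c$.

It follows that $v\in Q$, and that $\rho_h$ wins $\psi_c$ from every $u$ for which $hu$ is compliant with $\rho$. Thus $v\in Q\cap\mathrm{Cpre}(W)$. Since $v\notin C$, the definition of $C$ yields
$$v\in Q\setminus G\qquad\text{and}\qquad v\notin\mathrm{Apre}(W,X).\tag{6}$$
Together with $C\subseteq X$, this has two consequences.

- **(i)** As $v\notin\mathrm{Cpre}(X)$, some compliant extension $hu$ has $u\notin X$. This extension lies in $T$.
- **(ii)** If $(v,u)$ is live, then $v\in V_1$, so $E(v)\subseteq W$. Now (6) forces $u\notin X$, and again $hu\in T$.

**One Branch Selects the Pair:** By (i) and (ii), Lemma 6 applies to $T$. From now on, let $h$ and $\pi$ be the history and the fair branch that it provides.

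Every branch of $T$ satisfies $\psi_c$ and avoids both $S$ and $G$. Hence
$$\text{every fair branch of $T$ satisfies }\varphi_I.\tag{7}$$
If $I=\emptyset$, the existence of $\pi$ is already a contradiction. Otherwise $\pi$ visits $R_i$ only finitely often for some $i\in I$. By the choice of $h$ and $\pi$, no vertex of $R_i$ occurs below $h$.

**The Subcall Is Won:** By (i), choose $hu\in T$ with $u\notin X$. Let $\pi'$ be any play from $u$ that is compliant with $\rho_h$. Until $\pi'$ meets $C$, its vertices occur below $h$, so they lie in $Q\setminus R_i$.

If $\pi'$ meets $C$, it therefore satisfies $(Q\setminus R_i)\,\mathcal U\,C$. If not, it satisfies $\Box(Q\setminus R_i)$, and $h\pi'$ is a branch of $T$. In that case, by (7), $\pi'$ is unfair or satisfies $\varphi_I$, which implies $\Box\Diamond G_i\vee\varphi_{I\setminus\{i\}}$.

So $\rho_h$ wins $\psi_{c[i,C]}$ from $u$. By (5), $u\in X$, a contradiction. ∎

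## B The Accelerated Iteration

We evaluate (2) by nested iteration, with one memory cell for each occurrence of a call in $L(c_0)$. The cells form a tree whose shape is known in advance. The root has label $(P,\emptyset,V)$. A cell $\beta$ with label $(I,G,Q)$ has a child $\beta_{r,i}$ with label $(I\setminus\{i\},G_i,Q\setminus R_i)$ for each $r\in[1;n]$ and $i\in I$.

Each cell keeps three things between invocations: its last argument $S_\beta$, initially undefined; its value $Y_\beta$, initially $V$; and sets $C_{\beta,1},\dots,C_{\beta,n}$. The algorithm is $\mathrm{Eval}(\text{root},\emptyset)$.

```
Eval(β, S):                          // β has label (I, G, Q)
  if S = S_β then return Y_β
  S_β := S
  repeat                             // one pass
    Y := Y_β;  X := ∅
    for r := 1 to n do
      C_{β,r} := S ∪ (Q ∩ [(G ∩ Cpre(Y)) ∪ Apre(Y, X)])
      X := C_{β,r} ∪ ⋃_{i∈I} Eval(β_{r,i}, C_{β,r})
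    Y_β := X
  until Y_β = Y
  return Y_β
```

*Proof of Proposition 5.*

**Correctness:** We prove the following claim by induction on $|I|$. If the successive arguments $S$ of a cell $\beta$ decrease, then each invocation returns $Z(I,G,Q,S)$, the values of $Y_\beta$ decrease, and the arguments of each child decrease.

First replace the children by oracles that return the exact values. A pass then replaces $Y$ by
$$g_S(Y)=\mu X.f_{(I,G,Q,S)}(Y,X),$$
which is monotone in $S$ and $Y$. When a new argument $S$ arrives, the stored value $Y$ is either $V$ or $\nu g_{S'}$ for the previous argument $S'\supseteq S$. In both cases $g_S(Y)\subseteq Y$ and $\nu g_S\subseteq Y$. By (F2), the passes decrease $Y_\beta$ to $\nu g_S=Z(I,G,Q,S)$.

Thus $S$ and $Y$ both decrease from each pass to the next. So does each $C_{\beta,r}$, which is a monotone function of $S$ and $Y$. By the induction hypothesis, the actual children answer these decreasing arguments exactly as the oracles do. This proves the claim. The root is invoked only once, so the claim applies to it, and from there to every cell.

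**Number of Steps:** Over the whole run, a cell receives at most $n+1$ distinct arguments, and its value changes at most $n$ times. Every pass either changes the value or is the last pass for its argument. Each cell therefore makes at most $2n+1$ passes.

There are $n^{k-m}k!/m!$ cells with $|I|=m$. A pass of such a cell takes $O(n(m+1))$ steps, counting the opening equality tests of its children but not their passes. Since $\sum_{m\ge0}(m+1)/m!=2e$, the total is
$$\sum_{m=0}^{k}n^{k-m}\,\frac{k!}{m!}\cdot O\big(n^2(m+1)\big)=O(n^{k+2}k!).$$

**The Strategy:** On termination, the last pass of each cell $\beta$ has used $Y=Z(I,G,Q,S_\beta)$, and the stored argument of $\beta_{r,i}$ is $C_{\beta,r}$. The stored sets $C_{\beta,r}$, read in the order of A.2, are therefore exactly the list $L(c_0)$.

Scan this list once. At an entry $C$, give each unassigned vertex of $V_0\cap\mathrm{Cpre}(C)$ a move into $C$. Vertices left over at the end move arbitrarily. Every vertex of $V_0$ thereby receives a successor of least rank, so the result is $\rho^*$. The scan takes a constant number of symbolic steps for each of the $O(n^{k+1}k!)$ entries. ∎
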